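\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Af}{{\mathbb A}}
\newcommand{\Ff}{{\mathbb F}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\phi}{\varphi}

\title{Caps of Bounded Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We bound the size of algebraically constructed caps in $\PG(n,q)$,
  that is, caps described by a bounded number of polynomial conditions
  of bounded degree. No regularity is assumed.
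  For fixed $n$ and large characteristic, we show the following:

  \smallskip

  (1) Every such cap has size $O(q^{0.792n})$.

  \smallskip

  (2) If $n \leq 12$ and $n \neq 7, 10$, then every such cap has size
  $O(q^{\lfloor 2n/3 \rfloor})$. This is best possible.
  In particular, no such cap in $\PG(4,q)$ exceeds the order of magnitude $q^2$.

  \smallskip

  (3) The same bounds hold for each cap in $\PG(n,p)$ which is an orbit of
  a linear group generated by elements of order $p$.
\end{abstract}

\section{Introduction}

A {\it cap} of $\PG(n,q)$ is a set of points which meets each line at most twice.
We fix $n$ and let $q$ grow.
Products of conics and elliptic quadrics give caps of size
$q^{\lfloor 2n/3 \rfloor}$, and no construction with a larger exponent is known,
cf. \cite{EB1999,HS2001}.
Projection from a point of the cap gives the upper bound $(1+o(1))q^{n-1}$.
The two exponents differ for all $n \geq 4$.
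Ihringer and Verstra\"ete conjecture that $n-1$ is then not the
correct exponent \cite[Conjecture 6.1]{IV2022}.

\medskip

Two kinds of bounds of the form $O(q^{Cn})$ with $C<1$ precede ours.
In odd characteristic $p$, the theorem of Ellenberg and Gijswijt \cite{EG2017}
gives such a bound, but $C$ tends to $1$ as $p \rightarrow \infty$.
Ihringer \cite[\S5.1]{Ihringer2022} obtains $C = \frac34$ for caps whose
associated graph is sufficiently close to strongly regular.
His aim is to narrow down where larger caps can be found,
and he suggests that symmetry might also suffice for some $C<1$.

We pursue this aim for a different class of caps, one which contains
the constructions above.
Say that $A \subseteq \Ff_q^n$ has {\it complexity at most $D$} if there are
polynomials $f_1, \ldots, f_D \in \Ff_q[x_1, \ldots, x_n, y_1, \ldots, y_D]$
of degree at most $D$ with
\[
  A = \{ x \in \Ff_q^n : f_1(x,y) = \cdots = f_D(x,y) = 0
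  \text{ for some } y \in \Ff_q^D \}.
\]
The coefficients may depend on $q$ in any way.
A set of points of $\PG(n,q)$ has complexity at most $D$ if the union of the
corresponding $1$-spaces of $\Ff_q^{n+1}$ does.

{\medskip \footnotesize
The auxiliary variables $y$ make this a wide class. It contains the point sets of
varieties and the images of polynomial maps. It allows conditions such as
``$g(x)$ is a nonsquare'' or ``$g(x,T)$ is irreducible in $T$''.
It is closed under unions, products, and complements, at the cost of increasing $D$.
See \S\ref{sec:definable}.\par}

\medskip

Put $\theta = \frac12(\sqrt{21}-3) = 0.7912\ldots$.

\begin{Theorem}[Bound for Caps]\label{thm:caps}
  For all $n$ and $D$ there are constants $p_0$ and $K$ with the following property.
  Let $q$ be a power of a prime $p > p_0$, and let $\cC$ be a cap of $\PG(n,q)$
  of complexity at most $D$.
  \begin{enumerate}[(i)]
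    \item We have $|\cC| \leq K q^{\lfloor \theta n \rfloor}$.
    \item If $n \leq 12$ and $n \neq 7, 10$, then $|\cC| \leq K q^{\lfloor 2n/3 \rfloor}$.
  \end{enumerate}
\end{Theorem}

The exponent in (ii) is attained, see \S\ref{sec:products}.
Together, (i) and (ii) give $|\cC| = O(q^{n-2})$ for all $n \geq 4$, so the conjecture
of Ihringer and Verstra\"ete holds for these caps.
We know of no earlier bound $O(q^{Cn})$ for this class with $C<1$ independent of $p$.

\smallskip

Call a subset of a vector space {\it progression-free} if it contains no
$x,y,z$ with $x+z=2y$ and $x \neq y$.
For $q$ odd, a cap meets each of the $n+1$ affine charts $x_i=1$ in a
progression-free set of no larger complexity.
Hence, Theorem \ref{thm:caps} follows from the next result.

\begin{Theorem}[Bound for Progression-Free Sets]\label{thm:ap}
  Theorem \ref{thm:caps} also holds for progression-free subsets of $\Ff_q^n$
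  of complexity at most $D$.
\end{Theorem}

{\medskip \footnotesize
Let us be clear about what we do not prove. We give no new bound for arbitrary caps,
and for large $n$ our exponent is larger than Ihringer's $\frac34 n$.
The hypothesis on the complexity cannot be removed from Theorem \ref{thm:ap}, as
Behrend's construction \cite{Behrend1946} yields progression-free subsets of $\Ff_p^n$
of size $p^{n-o(1)}$.\par}

\medskip

In \S\ref{sec:quadrics} we show that a system of quadratic forms has a nonsingular zero
unless many of its members have small rank.
In \S\ref{sec:algebraic} we apply this to the second fundamental form of a minimal
counterexample to Theorem \ref{thm:ap}.
A nonsingular zero deforms to a progression, while many forms of small rank
produce a smaller counterexample.
The latter is the main step, see Lemma \ref{lem:second} and Lemma \ref{lem:rank}.
Examples are in \S\ref{sec:examples}, and caps with symmetry are treated in \S\ref{sec:app}.

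{\medskip \footnotesize
The tools are classical. Lemma \ref{lem:quadrics} is a Gauss sum estimate in the spirit of
Birch \cite{Birch1962}. For second fundamental forms, see Griffiths and Harris \cite{GH1979}.
Lemma \ref{lem:contact} is the usual argument for the linearity of general contact loci,
cf. \cite{Kleiman1986,Zak1993}. The passage to characteristic $0$ by an ultraproduct goes back
to Ax \cite{Ax1968}; see Tao \cite{Tao2015} for a similar use in combinatorics.\par}

\section{Zeros of Quadratic Forms}\label{sec:quadrics}

Let $Q_1, \ldots, Q_c$ be quadratic forms in $m$ variables over a field of
characteristic not $2$. For a vector $\nu$ of length $c$, put $Q_\nu = \sum_k \nu_k Q_k$.
A {\it nonsingular zero} is a nonzero common zero of the $Q_k$ at which their
gradients are linearly independent.

\begin{Lemma}\label{lem:quadrics}
  Fix $m, c, K \geq 1$, and let $q$ be a sufficiently large odd prime power.
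  Let $Q_1, \ldots, Q_c$ be quadratic forms on $\Ff_q^m$.
  Suppose that, for $0 \leq r \leq m$, at most $Kq^{d(r)}$ vectors $\nu \in \Ff_q^c$
  give a form $Q_\nu$ of rank at most $r$, where one of the following holds:
  \begin{enumerate}[(i)]
    \item $d(r) = \lfloor r/3 \rfloor$,
    \item $c \leq 3$ and $d(r) = \max(0, \lfloor (r-1)/2 \rfloor)$.
  \end{enumerate}
  Then there is a nonsingular zero in $\Ff_q^m$.
\end{Lemma}
\begin{proof}
  As $d$ is nondecreasing, the hypothesis also holds for $r>m$.
  In both cases $d(2)=0$, and $d(r) \leq (r-1)/2$ for $r \geq 1$.
  The $\nu$ for which $Q_\nu$ has rank at most $2$ form a set of size at most $K<q$
  which is closed under scalars. Hence, $Q_\nu$ has rank at least $3$ for $\nu \neq 0$.

  Let $\psi$ be a nontrivial additive character of $\Ff_q$.
  The number of common zeros in a subspace $S$ is
  \begin{align}
    z(S) = q^{-c} \sum_{\nu \in \Ff_q^c} \sum_{x \in S} \psi(Q_\nu(x)).\label{eq:count}
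  \end{align}
  The inner sum has absolute value $|S| q^{-h/2}$, where $h$ is the rank of $Q_\nu$ on $S$.
  For $S = \Ff_q^m$ we obtain
  \begin{align}
    z(\Ff_q^m) = q^{m-c} \Big( 1 + O\Big( \sum_{r=3}^m q^{d(r)-r/2} \Big) \Big)
    = q^{m-c} (1 + O(q^{-1/2})).\label{eq:all}
  \end{align}

  A zero with dependent gradients lies in the radical $S_\nu$ of $Q_\nu$
  for at least $q-1$ nonzero vectors $\nu$.
  Let $Q_\nu$ have rank $r$, so $S_\nu$ has codimension $r$.
  A form of rank $h$ on $S_\nu$ has rank at most $2r+h$ on $\Ff_q^m$.
  By \eqref{eq:count},
  \begin{align}
    z(S_\nu) \leq K q^{m-c-r} \sum_{h=0}^m q^{d(2r+h)-h/2}.\label{eq:radical}
  \end{align}
  The forms of rank $r$ account for at most
  $\frac{K q^{d(r)}}{q-1} \max_\nu z(S_\nu)$ zeros with dependent gradients.

  In case (i), \eqref{eq:radical} gives $z(S_\nu) = O(q^{m-c-r/3})$,
  so this number is $O(q^{m-c-1})$.

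  Now consider case (ii). For $r=3$ we have $d(3)=1$, and \eqref{eq:radical} gives
  $z(S_\nu) = O(q^{m-c-1/2})$. For $r \geq 4$ we use
  $z(S_\nu) \leq q^{m-r} \leq q^{m-c+3-r}$ and $d(r)+2-r \leq -1$.

  In both cases only $O(q^{m-c-1/2})$ zeros have dependent gradients.
  These include the zero vector. The assertion follows from \eqref{eq:all}.
\end{proof}

\section{Algebraic Progression-Free Sets}\label{sec:algebraic}

\subsection{Ultraproducts of Finite Fields}

Let $(q_i)$ be a sequence of prime powers whose characteristics tend to infinity.
Let $F$ be the ultraproduct of the fields $\Ff_{q_i}$ with respect to a nonprincipal
ultrafilter. ``Almost all $i$'' refers to this ultrafilter.
A {\it variety} is always geometrically irreducible and defined over $F$.
We need three standard facts, cf. \cite{Ax1968,FJ2008}.

\begin{enumerate}
  \item[(F1)] A first-order statement with parameters holds in $F$ if and only if it
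  holds in $\Ff_{q_i}$ for almost all $i$ (\L o\'s's theorem).
  In particular, $F$ has characteristic $0$.
  \item[(F2)] The $F$-points of a variety are Zariski dense in it
  (by the Lang--Weil estimate). As $F((t))$ is a regular extension of $F$, it follows
  that a system of polynomial equations and inequations over $F$ which has a solution in
  $F((t))$ has a solution in $F$.
  \item[(F3)] If the ultraproduct of sets $X_i \subseteq \Ff_{q_i}^\ell$ has a Zariski closure
  of dimension at most $d$, then there is a $K$ with $|X_i| \leq Kq_i^d$ for almost all $i$.
\end{enumerate}

{\footnotesize
For (F3), Noether normalization gives a linear map $F^\ell \rightarrow F^d$ whose fibers on
the closure have at most $K$ points. Now apply (F1).\par}

\medskip

We will also use that the irreducible components of the Zariski closure of a set of
$F$-points are varieties, and that so is the component through a smooth $F$-point of an
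algebraic set defined over $F$.

\subsection{Patches}

A {\it patch} in $\Af^n$ is a smooth variety $U$ together with a morphism
$\phi: U \rightarrow \Af^n$ over $F$ whose differential is everywhere injective.
Its {\it dimension} is $m = \dim U$ and its {\it codimension} is $c = n-m$.
Call the patch progression-free if $\phi(U(F))$ is progression-free.

\begin{Proposition}[Dimension Bound]\label{prop:patch}
  A progression-free patch of dimension $m$ and codimension $c$ satisfies the following.
  \begin{enumerate}[(i)]
    \item We have $m \leq \frac12(3+\sqrt{21})\, c$.
    \item If $c \leq 3$, then $m \leq \frac52 c$.
  \end{enumerate}
\end{Proposition}

Let $V^*$ denote the space of linear forms on $\Af^n$.
For $u \in U$, put
\[
  N_u = \{ \nu \in V^* : \nu \circ d\phi_u = 0 \}.
\]
These $c$-dimensional spaces form the {\it conormal bundle} $N \subseteq U \times V^*$.
For $(u,\nu) \in N$, the function $\nu \circ \phi$ has a critical point at $u$.
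Let $H_\nu$ be its Hessian there, a symmetric bilinear form on $T_uU$ which
depends linearly on $\nu \in N_u$.
The quadratic forms $H_\nu(x,x)$, with $\nu$ in a basis of $N_u$, are the
{\it second fundamental form} at $u$.

We write $du$ and $d\nu$ for the differentials of the two projections of $N$.
For a local vector field $w$ on $U$, the function $\< \nu, d\phi(w) \>$ vanishes on $N$.
Differentiating it in the direction of a tangent vector $\xi$ of $N$ at $(u,\nu)$ gives
\begin{align}
  \< d\nu(\xi), d\phi_u(w) \> = -H_\nu(du(\xi), w) \qquad \text{for all } w \in T_uU.
  \label{eq:hessian}
\end{align}

\begin{Lemma}\label{lem:hensel}
  If the second fundamental form at some $u \in U(F)$ has a nonsingular zero over $F$,
  then the patch is not progression-free.
\end{Lemma}
\begin{proof}
  Choose affine coordinates such that $\phi(u)=0$ and the image of $d\phi_u$ is
  spanned by the first $m$ unit vectors.
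  The first $m$ components $x$ of $\phi$ are local coordinates at $u$.
  The other components are power series $f_1, \ldots, f_c \in F[[x]]$ with
  $f_k = \frac12 Q_k + (\text{terms of degree at least } 3)$, where
  $Q_1, \ldots, Q_c$ is the second fundamental form.
  Let $\delta_0 \in F^m$ be a nonsingular zero. Put
  \[
    G_k(\delta) = t^{-2} \big( f_k(t\delta) + f_k(-t\delta) \big) \in F[\delta][[t]].
  \]
  Then $G_k \equiv Q_k \pmod{t}$. By Hensel's lemma, there is a $\delta \in F[[t]]^m$
  with $\delta \equiv \delta_0 \pmod{t}$ and $G_k(\delta)=0$ for all $k$.
  The substitutions $x = \pm t\delta$ define points $u_\pm \in U(F[[t]])$ with
  \[
    \phi(u_+) + \phi(u_-) = 2\phi(u), \qquad \phi(u_+) \neq \phi(u).
  \]
  By (F2), there are such points in $U(F)$.
\end{proof}

For $c=0$ every nonzero vector is a nonsingular zero, and the proof remains valid.

\subsection{Contact Loci}

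A {\it family} is a subvariety $Z \subseteq N$ which dominates $U$.
We attach three numbers to it.
\begin{itemize}
  \item Its {\it width} is $a = \dim Z - m$.
  \item Its {\it rank} $r$ is the rank of $H_\nu$ at a general point of $Z$.
  \item Its {\it contact codimension} $R$ is defined by the condition that a general
  nonempty fiber of $Z \rightarrow V^*$ has dimension $m-R$.
\end{itemize}
Let $\Delta$ be the closure of the image of $Z$ in $V^*$. Then $\dim \Delta = a+R$.

The three numbers do not change if we replace $Z$ by a dense open subset.
As $F$ has characteristic $0$, we can and will assume that $Z$ is smooth,
that $Z \rightarrow U$ is a smooth morphism, that $Z \rightarrow \Delta$ is a smooth
morphism into the smooth locus of $\Delta$, and that $H_\nu$ has rank $r$ on all of $Z$.

\begin{Lemma}\label{lem:contact}
  Let $Z$ be a family of width $a$ and contact codimension $R$ in a progression-free patch.
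  Then there is a progression-free patch of dimension $m-R$ and codimension $c-a$.
\end{Lemma}
\begin{proof}
  By (F2), we can pick $z=(u,\nu) \in Z(F)$.
  Let $Y$ be the component through $z$ of the fiber of $Z \rightarrow \Delta$ over $\nu$.
  This is a smooth variety of dimension $m-R$, which we identify with a subvariety of $U$.
  Put $L = T_\nu \Delta \subseteq V^*$.

  Let $y \in Y$ and $\eta \in T_yY$. Then $d\nu(\eta)=0$, so $H_\nu(du(\eta), \cdot)=0$ by
  \eqref{eq:hessian}. Applying \eqref{eq:hessian} with $w = du(\eta)$ shows that
  \[
    \< d\nu(\xi), d\phi(du(\eta)) \> = 0 \qquad \text{for all } \xi \in T_yZ.
  \]
  We have $d\nu(T_yZ)=L$ for every $y \in Y$.
  Hence, for each $\ell \in L$, the function $\ell \circ \phi$ has zero differential on $Y$,
  so it is constant on $Y$.
  Thus, $\phi(Y)$ lies in an affine subspace over $F$ of dimension $n-a-R$.
  In this subspace, $Y$ is a progression-free patch of codimension
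  $(n-a-R)-(m-R) = c-a$.
\end{proof}

Lemma \ref{lem:quadrics} involves the rank $r$, while Lemma \ref{lem:contact} involves $R$.
These can differ, see \S\ref{sec:fivefold}.
The next lemma shows that any excess of $R$ over $r$ gives a wider family.

\begin{Lemma}[Second Family]\label{lem:second}
  Let $Z$ be a family of width $a$, rank $r$, and contact codimension $R$. Put $j = R-r$.
  Then $0 \leq j \leq c-a$, and there is a family of width at least $a+j$
  and contact codimension at most $R+r$.
\end{Lemma}
\begin{proof}
  Put $s = \dim \Delta = a+R$. For $z=(u,\nu) \in Z$, consider the map
  \[
    T_\nu\Delta \rightarrow T_u^*U, \qquad \ell \mapsto \ell \circ d\phi_u.
  \]
  Both $d\nu: T_zZ \rightarrow T_\nu\Delta$ and $du: T_zZ \rightarrow T_uU$ are surjective.
  By \eqref{eq:hessian}, the image of our map is therefore $\{ H_\nu(w,\cdot) : w \in T_uU\}$,
  which has dimension $r$. Hence, its kernel
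  \[
    W_z = T_\nu\Delta \cap N_u
  \]
  has dimension $s-r = a+j$. This is at most $c$.
  It is at least $a$, as $d\nu$ embeds the $a$-dimensional kernel of $du$ in $W_z$.

  The spaces $W_z$ form a vector bundle $\cW$ over $Z$, and $\dim \cW = m+a+s-r$.
  Let $Z'$ be the closure of the image of
  \[
    \cW \rightarrow N, \qquad (u,\nu,e) \mapsto (u,e).
  \]
  Then $Z'$ is a family. Its fiber over a general $u$ contains some $W_z$,
  so its width is at least $a+j$.

  Next consider the map $(u,\nu,e) \mapsto (\nu,e)$ from $\cW$ to the tangent bundle
  of the smooth locus of $\Delta$. The target has dimension $2s$,
  so every nonempty fiber has dimension at least
  \[
    (m+a+s-r)-2s = m-R-r.
  \]
  The fiber over $(\nu,e)$ injects into the fiber of $Z' \rightarrow V^*$ over $e$.
  As the image of $\cW$ is dense in $Z'$, a general nonempty fiber of
  $Z' \rightarrow V^*$ has dimension at least $m-R-r$.
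\end{proof}

\subsection{A Minimal Counterexample}

Put $\kappa = \frac12(3+\sqrt{21})$ in case (i) of Proposition \ref{prop:patch},
and $\kappa = \frac52$ in case (ii).
Suppose that the respective assertion is false, and let $(U,\phi)$ be a counterexample
with $n$ minimal. Then $m > \kappa c$.

\begin{Lemma}\label{lem:rank}
  Every family of width $a \geq 1$ in this patch has rank $r>3a$ in case (i),
  and rank $r>2a$ in case (ii).
\end{Lemma}
\begin{proof}
  Let $R$ be the contact codimension. The patch of Lemma \ref{lem:contact} lies in a
  smaller affine space and has smaller codimension, so it is not a counterexample.
  Hence, $m-R \leq \kappa(c-a) < m - \kappa a$, that is, $R > \kappa a$.
  This argument applies to every family of positive width,
  so also to the one from Lemma \ref{lem:second}. With $j = R-r$ we obtain
  \begin{align}
    r+j > \kappa a, && 2r+j > \kappa(a+j).\label{eq:two}
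  \end{align}
  Adding $\kappa-1$ times the first inequality to the second gives
  $(\kappa+1)r > \kappa^2 a$.
  In case (i) we have $\kappa^2 = 3(\kappa+1)$, so $r>3a$.

  In case (ii), suppose that $r \leq 2a$. Then \eqref{eq:two} gives $\frac12 a < j < a$.
  Thus, $a \geq 3$ and $j \geq 2$. This contradicts $a+j \leq c \leq 3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:patch}]
  Keep the minimal counterexample. As $m \geq 1$, Lemma \ref{lem:hensel} shows that $c \geq 1$.
  Let $d$ be the function from the corresponding case of Lemma \ref{lem:quadrics}.

  For $0 \leq r \leq m$, let $S_r$ be the set of all $(u,\nu) \in N(F)$ for which
  $H_\nu$ has rank at most $r$, and consider the components of its Zariski closure.
  A component which dominates $U$ is a family of rank at most $r$.
  By Lemma \ref{lem:rank}, its width is at most $d(r)$.
  Hence, there is a dense open subset $U_0 \subseteq U$ over which, for each $r$,
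  all fibers of the closure of $S_r$ have dimension at most $d(r)$.

  By (F2), we can pick $u \in U_0(F)$.
  Let $Q_1, \ldots, Q_c$ be the second fundamental form at $u$, written in bases over $F$.
  For each $r$, the set of $\nu \in F^c$ for which $Q_\nu$ has rank at most $r$
  has a closure of dimension at most $d(r)$.
  Represent the coefficients of the $Q_k$ by sequences, so as to obtain forms over each
  $\Ff_{q_i}$. By (F1) and (F3), there is a $K$ such that these forms satisfy the hypothesis
  of Lemma \ref{lem:quadrics} for almost all $i$.
  Hence, they have a nonsingular zero for almost all $i$.
  By (F1), $Q_1, \ldots, Q_c$ have a nonsingular zero over $F$.
  This contradicts Lemma \ref{lem:hensel}.
\end{proof}

\subsection{Back to Finite Fields}

\begin{proof}[Proof of Theorem \ref{thm:ap}]
  Let $e = \lfloor \theta n \rfloor$ for (i), and $e = \lfloor 2n/3 \rfloor$ for (ii).
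  Suppose that the assertion fails for some $n$ and $D$.
  Then for each $i$ there are a prime power $q_i$ of characteristic greater than $i$ and a
  progression-free set $A_i \subseteq \Ff_{q_i}^n$ of complexity at most $D$
  with $|A_i| > i q_i^e$.
  Let $F$ and $A$ be the ultraproducts of the $\Ff_{q_i}$ and of the $A_i$.

  By (F1), the set $A$ is progression-free and $A = \pi(X(F))$, where
  $X \subseteq \Af^{n+D}$ is an algebraic set over $F$ and $\pi$ is the projection onto the
  first $n$ coordinates. By (F3), the closure of $A$ has dimension $m > e$.
  Hence, the closure of $X(F)$ has a component $X_0$ with $\dim \overline{\pi(X_0)} = m$.
  As $F$ has characteristic $0$, (F2) gives a smooth $F$-point $x$ of $X_0$ at which
  the differential of $\pi|_{X_0}$ has rank $m$.

  Choose an affine subspace over $F$ through $x$ which is transversal to $X_0$ at $x$,
  and whose direction meets $T_xX_0$ in a complement of the kernel of this differential.
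  A small Zariski neighborhood $U$ of $x$ in the intersection with $X_0$ is a smooth variety
  of dimension $m$ on which $d\pi$ is injective.
  As $\pi(U(F)) \subseteq A$, this is a progression-free patch.

  By Proposition \ref{prop:patch}(i), $m \leq \frac{\kappa}{\kappa+1} n = \theta n$
  for $\kappa = \frac12(3+\sqrt{21})$. This shows (i).
  For $n \leq 12$ and $n \neq 7, 10$, the inequality $m > \lfloor 2n/3 \rfloor$
  implies $n-m \leq 3$ and $m > \frac52(n-m)$.
  This contradicts Proposition \ref{prop:patch}(ii), and shows (ii).
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Products of Quadrics}\label{sec:products}

For completeness, we recall the standard construction, cf. \cite{EB1999}.
Let $q$ be odd, and let $P$ be an anisotropic quadratic form on $\Ff_q^2$.
The paraboloid $\{ (z, P(z)) \} \subseteq \Ff_q^3$ and the parabola
$\{ (z,z^2) \} \subseteq \Ff_q^2$ meet each line at most twice.
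This property passes to products, as a line projects injectively to at least one factor.

Take $\lfloor n/3 \rfloor$ paraboloids. Add a parabola if $n \equiv 2 \pmod 3$,
and a single point of $\Ff_q$ if $n \equiv 1 \pmod 3$.
The product is a cap of size $q^{\lfloor 2n/3 \rfloor}$ in $\Ff_q^n \subseteq \PG(n,q)$
whose complexity is bounded in terms of $n$.
Hence, the exponents in part (ii) of Theorem \ref{thm:caps} and Theorem \ref{thm:ap}
cannot be lowered.

\subsection{A Fivefold in Dimension Seven}\label{sec:fivefold}

The case $n=7$ is a real obstacle for arguments of second order.
Let $P$ be an anisotropic quadratic form on $F^2$, and put $B(z,w) = P(z+w)-P(z)-P(w)$.
For $z,w \in \Af^2$ and $\sigma \in \Af^1$, put
\[
  \phi(z,w,\sigma) = \big( z,\; w,\; P(z)+3\sigma,\; B(z,w)+3\sigma^2,\; P(w)+\sigma^3 \big).
\]
This is a patch with $m=5$ and $c=2$.
Its coordinates encode the coefficients of the polynomial $P(\zeta+zy+w)+(y+\sigma)^3$
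in the variables $\zeta$ and $y$. Hence, the substitutions
$(\zeta,y) \mapsto (\zeta+zy+w, y+\sigma)$ give a group of affine maps which is
transitive on the patch.

At the origin, the second fundamental form is spanned by $B(z,w)+3\sigma^2$ and $P(w)$.
Each of its zeros over $F$ has $w=0$ and $\sigma=0$, so it is singular.
Thus, Lemma \ref{lem:hensel} applies at no point of this patch, although $m>2c$.
The multiples of $P(w)$ and their images under the group form a family with
$a=1$, $r=2$, and $R=3$. We do not claim that this patch is progression-free.

\section{Some Applications}\label{sec:app}

\subsection{Definable Caps}\label{sec:definable}

Fix a first-order formula in the language of rings.
By the quantifier reduction for finite fields, see \cite[\S2]{CDM1992},
there is a $D$ such that, in all sufficiently large finite fields and for all values of
the parameters, the set defined by the formula has complexity at most $D$.
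Hence, we have the following.

\begin{Corollary}\label{cor:definable}
  The bounds of Theorem \ref{thm:caps} hold for all caps of $\PG(n,q)$ defined by a fixed
  first-order formula with parameters. Here $p_0$ and $K$ depend only on the formula.
\end{Corollary}

For instance, if a family of caps in $\PG(4,q)$ satisfies $|\cC|/q^2 \rightarrow \infty$
as the characteristic tends to infinity, then no single formula describes it.

\subsection{Caps with Symmetry}

For a large class of groups over prime fields, we obtain a bound of the kind suggested in
\cite[\S5.1]{Ihringer2022}. The statement does not refer to complexity.

\begin{Corollary}\label{cor:groups}
  Fix $n$, and let $p$ be a prime.
  Let $G \leq \GL_{n+1}(p)$ be generated by elements of order $p$, and let $\cC$ be an orbit
  of $G$ on the points of $\PG(n,p)$. If $\cC$ is a cap, then
  $|\cC| = O(p^{\lfloor \theta n \rfloor})$ (as $p \rightarrow \infty$).
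  If $n \leq 12$ and $n \neq 7, 10$, then $|\cC| = O(p^{\lfloor 2n/3 \rfloor})$.
\end{Corollary}
\begin{proof}
  Hrushovski and Pillay \cite{HP1995} showed that there is a $k=k(n)$ such that every such
  $G$ is a product $\<g_1\> \<g_2\> \cdots \<g_k\>$ with $g_i^p=1$ for all $i$.
  Each $g_i$ is unipotent. For $p>n$, the entries of
  \[
    g_i^y = \sum_{h=0}^n \binom{y}{h} (g_i-1)^h
  \]
  are polynomials in $y \in \Ff_p$ of degree at most $n$.
  If $\<x\> \in \cC$, then the union of the $1$-spaces in $\cC$ is
  $\{ y_0 g_1^{y_1} \cdots g_k^{y_k} x : y_0, \ldots, y_k \in \Ff_p \}$.
  Hence, the complexity of $\cC$ is bounded in terms of $n$.
  Apply Theorem \ref{thm:caps}.
\end{proof}

\section{Future Work}

We expect that Theorem \ref{thm:caps}(ii) holds for all $n$.
The first open case is $n=7$, where the bound is $O(q^5)$ and the construction has size $q^4$.
By \S\ref{sec:fivefold}, this case needs terms of order greater than two.

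\smallskip

Some further questions:
\begin{enumerate}[(i)]
  \item Does Lemma \ref{lem:quadrics}(ii) hold without the condition $c \leq 3$?
  If so, then our proof works with $\kappa = 1+\sqrt3$ and lowers $\theta$ to
  $\sqrt3-1 < \frac34$.
  \item Does Theorem \ref{thm:caps} hold in small characteristic?
  Our use of generic smoothness fails for inseparable maps.
  \item Does Corollary \ref{cor:groups} hold for all linear groups?
  Subgroups of large index in a torus need not have bounded complexity.
\end{enumerate}

{\medskip \footnotesize
The main problem remains a bound $O(q^{Cn})$ for all caps, with $C<1$ independent of
the characteristic. By Behrend's construction, a proof has to use collinear triples
other than progressions. Our argument does not use them.\par}

\end{document}
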